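\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gen}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Normal}{\mathrm{Normal}}

\title[Self-intersections of random curves]{Self-intersections of random
curves: a short proof of the Chas--Lalley theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M05, secondary 60F05, 60G42}
\keywords{closed curves, self-intersection number, subword counts,
martingale, central limit theorem}

\begin{document}

\begin{abstract}
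Chas and Lalley showed that on an orientable surface with boundary the
self-intersection number of a random reduced cyclic word of length $n$
is asymptotically Gaussian, with constants determined by the Euler
characteristic. We give a short proof. The self-intersection number is a
quadratic form in subword counts, and one estimate for the number of
repeated subwords replaces this form by its linear part, with an error
of order $n\log n$. Up to end effects, the centered linear part is $n$
times a martingale, and a one-line identity gives both constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A compact, connected, orientable surface $\Sigma$ with boundary is a
thickened bouquet of circles. The circles freely generate
$\pi_1(\Sigma)$, so each free homotopy class of oriented closed curves is
spelled by a unique reduced cyclic word $\alpha$. Write $\FF_n$ for the
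set of such words with $n$ letters, and $N(\alpha)$ for the
\emph{self-intersection number} of $\alpha$, the least number of double
points of a curve in general position that represents it. Experiments of
Chas \cite{chas:empirical} indicated that $N$ is nearly normally
distributed over $\FF_n$. Our purpose is to give a short proof of the
theorem of Chas and Lalley that confirmed this.

\begin{maintheorem}[Chas--Lalley \cite{chas-lalley}]
Suppose that $\Sigma$ has Euler characteristic $\chi<0$, and put
\begin{equation}\label{eq:constants}
 \kappa=\frac{\chi}{3(2\chi-1)},\qquad
 \sigma^2=\frac{2\chi(2\chi^2-2\chi+1)}{45(2\chi-1)^2(\chi-1)}.
\end{equation}
Then, whenever $a<b$,
\[
 \lim_{n\to\infty}\frac{1}{|\FF_n|}\,
 \#\Bigl\{\alpha\in\FF_n:\ a<\frac{N(\alpha)-\kappa n^2}{n^{3/2}}<b\Bigr\}
 =\frac{1}{\sqrt{2\pi}\,\sigma}\int_a^b e^{-x^2/2\sigma^2}\,dx .
\]
\end{maintheorem}

Here is the idea. Two strands of a curve are forced to cross when one
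joins the other from the left, follows it for a while, and leaves on the
right. This can be recognized from the two subwords that the strands
spell, so $N(\alpha)$ is a quadratic form in the numbers of occurrences
of subwords in $\alpha$. Expand the form about the point at which all
subwords of a given length are equally frequent. For each length, the
second-order term is at most a constant times the sum of the squared
deviations of the counts. That sum is determined by the number of pairs
of places where $\alpha$ repeats itself, and its mean is $O(n)$. Only
$O(\log n)$ lengths matter, so the fluctuations of order $n^{3/2}$ all
come from the linear term. This term is governed by a martingale, because
a random word is as likely to turn left as right.

The proof in \cite{chas-lalley} goes through a general limit theorem for
$U$-statistics of Markov chains. It requires covariance bounds for
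quadruples of positions, a spectral decomposition of truncated kernels,
the multivariate central limit theorem for Markov chains, and a passage
to the limit in the truncation. The variance is then found by a
calculation in five cases. None of these steps is needed below; on the
other hand, we do not recover the theorem of \cite{chas-lalley} on
general kernels. Among later results, Wroten \cite{wroten} extended the
Markov chain approach to closed surfaces, and Lalley \cite{lalley} used
thermodynamic formalism to treat sampling by geometric length.

Several of our ingredients are borrowed. The description of crossings by
pairs of subwords goes back to
\cite{birman-series,cohen-lustig,chas:2004}. The independence of the
turns of a random word and the crossing count \eqref{eq:degree} both
appear in the mean and variance calculations of \cite{chas-lalley}.
Splitting off the linear part of a quadratic statistic is Hoeffding's
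method \cite{hoeffding}, also used there. In the language of geodesic
currents, we are expanding Bonahon's intersection form \cite{bonahon}
about the uniform current, in the subword coordinates of
\cite{kapovich}. We prove everything that we use from these sources.
Apart from textbook probability, the only result quoted without proof is
the classical Proposition~\ref{prop:lifts}.

\section{Combinatorics of Crossings}\label{sec:combinatorics}

We use the same generators as \cite[\S2]{chas-lalley}: the surface is
made by gluing alternate sides of a polygon in pairs, and each circle of
the bouquet passes through one glued pair. Let $\gen$ consist of the
generators and their inverses, and set
\[
 g=|\gen|=2-2\chi,\qquad q=g-1\geq3 .
\]
Inverses are denoted by bars. As in \cite{chas-lalley}, a reduced word is
called a \emph{string}, a string $x_1\dotsb x_n$ with $x_n\neq\bar x_1$
is \emph{joinable}, and a reduced cyclic word is a \emph{necklace}. We
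write $\JJ_n$ for the set of joinable strings of length $n$, extend each
of them periodically to a sequence $(x_i)_{i\in\mathbb Z}$, and regard
$N$ as a function on $\JJ_n$ too. A word is \emph{primitive} if it is not
a proper power.

In the universal cover of $\Sigma$ the bouquet lifts to a planar
$g$-regular tree $T$. The group $\Gamma=\pi_1(\Sigma)$ acts simply
transitively on its vertices, preserving the edge labels and the cyclic
order of the edges at each vertex. Paths in $T$ will be unoriented and
without backtracking. A \emph{lift} of $\alpha\in\JJ_n$ is a doubly
infinite path that spells $\dotsb\alpha\alpha\alpha\dotsb$ in one
direction. Two lifts are \emph{linked} if their ends alternate on the
circle at infinity. Equivalently, they meet in a finite segment, possibly
one vertex, and one of them joins the other from one side and leaves it
on the opposite side.

\begin{proposition}[\cite{reinhart,cohen-lustig}; see also
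{\cite[\S3]{despre-lazarus}}]\label{prop:lifts}
If $\alpha$ is primitive, then $2N(\alpha)$ is the number of
$\Gamma$-orbits of ordered pairs of linked lifts of $\alpha$.
\end{proposition}

(For any curve in the class, lifts with alternating ends must meet. For
the closed geodesic of a hyperbolic metric they meet exactly once, and no
other pairs meet.)

A \emph{pattern} is a nonempty string taken up to inversion. No such
string is its own inverse, as one sees from its middle letter or middle
two letters. Hence the set $\PP_k$ of patterns of length $k$ has
\[
 M_k=\tfrac12\,gq^{k-1}
\]
elements, and two paths that spell the same pattern differ by exactly one
element of $\Gamma$. For $\alpha=x_1\dotsb x_n\in\JJ_n$ and $v\in\PP_k$,
let $c(v)$ be the number of indices $i$ modulo $n$ for which
$x_{i+1}\dotsb x_{i+k}$ has pattern $v$. Thus $\sum_{v\in\PP_k}c(v)=n$.

Say that two paths of length $k\geq2$ \emph{cross} if they have the same
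interior vertices and their four end edges are distinct and alternate
around the common segment. In other words, the end edges of either path
branch off the other path on opposite sides. For $v,w\in\PP_k$ let
$A(v,w)$ be the number of $\Gamma$-orbits of ordered crossing pairs with
patterns $v$ and $w$. The matrix $A$ is symmetric, and its row sum
$d(v)=\sum_wA(v,w)$ is the number of paths that cross a fixed path of
pattern $v$.

To compute $d(v)$, orient that path. At each interior vertex it leaves
$q-1$ edges unused, say $l$ on its left and $r=q-1-l$ on its right. We
call $l$ the \emph{turn} at the vertex. Let $(l,r)$ and $(l',r')$ belong
to the last and the first interior vertex. A crossing path is determined
by its end edges, one on each side, so
\begin{equation}\label{eq:degree}
 d(v)=lr\quad\text{if }k=2,\qquad
 d(v)=lr'+rl'\quad\text{if }k\geq3 .
\end{equation}
In particular $d(v)\leq q^2$, whatever the length of $v$.

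\begin{proposition}\label{prop:quadratic}
If $\alpha$ is primitive, then
\begin{equation}\label{eq:quadratic}
 N(\alpha)=\sum_{k\geq2}Q_k,\qquad\text{where}\quad
 Q_k=\frac12\sum_{v,w\in\PP_k}A(v,w)\,c(v)\,c(w).
\end{equation}
If moreover $c\leq1$ on $\PP_K$, then $Q_k=0$ for all $k>K+1$.
\end{proposition}

\begin{proof}
Fix a lift $L$. Since $\alpha$ is primitive, the stabilizer of $L$ is
generated by the translation through $n$ edges. The lifts $\gamma L$ that
contain a given path $\pi$ of pattern $v$ correspond, through
$\gamma^{-1}\pi$, to the subpaths of $L$ of pattern $v$ modulo this
translation. So exactly $c(v)$ lifts contain $\pi$.

A linked pair of lifts determines a crossing pair of paths: prolong the
common segment by one edge at both ends, along each lift. Conversely,
since $T$ is a tree, two lifts that contain the two paths of a crossing
pair meet only in the common segment, and they are linked. A crossing
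pair with patterns $v,w$ therefore arises from exactly $c(v)c(w)$ linked
pairs, and Proposition~\ref{prop:lifts} gives \eqref{eq:quadratic}.

If $Q_k\neq0$ for some $k>K+1$, then two distinct lifts share $k-2\geq K$
consecutive edges, so $c(v)\geq2$ for some $v\in\PP_K$.
\end{proof}

\section{Proof of the Main Theorem: The Two Steps}\label{sec:strategy}

From now on $n$ is large, implied constants depend only on $q$, and
$\lambda_n$ is the uniform distribution on $\JJ_n$. Put
$K=\lceil4\log_qn\rceil$, and call a joinable string or a necklace
\emph{generic} if $c\leq1$ on $\PP_K$. A proper power repeats all of its
subwords, so generic words are primitive.

Given a sequence $(l_i)_{i\in\mathbb Z}$ in $\{0,\dotsc,q-1\}$, put
$r_i=q-1-l_i$ and
\begin{equation}\label{eq:Y}
 Y_i=l_ir_i+\sum_{j\geq1}q^{-j}\,(l_ir_{i-j}+r_il_{i-j}).
\end{equation}
These numbers are uniformly bounded. We use them for two kinds of
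sequences. For $\alpha\in\JJ_n$, we take $l_i$ to be the turn between the
letters $x_i$ and $x_{i+1}$. In the \emph{independent model}, the $l_i$
are independent and uniform on $\{0,\dotsc,q-1\}$. Let $\mu$ and $s^2$ be
the mean and variance of $Y_i$ in the independent model.

\begin{theorem}\label{thm:linear}
Under $\lambda_n$, a string is generic with probability $1-O(n^{-2})$,
and
\begin{equation}\label{eq:linear}
 N(\alpha)=\frac{\mu}{gq}\,n^2+\frac{2n}{gq}\sum_{i=1}^n(Y_i-\mu)+R,
 \qquad
 E_{\lambda_n}\bigl(|R|\,\mathbf 1_{\mathrm{generic}}\bigr)=O(n\log n).
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:clt}
We have $\mu=(q^2-1)/6$ and $s^2=(q^4-1)/180$. Under $\lambda_n$, the
sum $n^{-1/2}\sum_{i=1}^n(Y_i-\mu)$ converges in distribution to
$\Normal(0,s^2)$.
\end{proposition}

These are proved in sections~\ref{sec:linear} and~\ref{sec:variance},
after two lemmas in section~\ref{sec:mc}.

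\begin{proof}[Proof of the Main Theorem]
Since $g=q+1$ and $q=1-2\chi$,
\[
 \frac{\mu}{gq}=\frac{q-1}{6q}=\kappa,\qquad
 \frac{4s^2}{g^2q^2}=\frac{(q-1)(q^2+1)}{45q^2(q+1)}=\sigma^2>0 .
\]
By Markov's inequality, $R/n^{3/2}\to0$ in probability. So under
$\lambda_n$ the variable $(N-\kappa n^2)/n^{3/2}$ converges in
distribution to $\Normal(0,\sigma^2)$.

Each generic necklace comes from exactly $n$ strings, so $N$ has the same
distribution over generic necklaces as over generic strings. The other
necklaces number at most $O(n^{-2})|\JJ_n|$, which is $O(n^{-1})|\FF_n|$
because $|\JJ_n|\leq n|\FF_n|$. The same limit therefore holds over
$\FF_n$.
\end{proof}

\section{The Markov Chain of a Random String}\label{sec:mc}

\subsection{Strings and joinable strings}
Choose $x_1$ uniformly from $\gen$, and then each $x_{i+1}$ uniformly
from the $q$ letters other than $\bar x_i$. Write $P$ for the law of this
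Markov chain and $p_t(a,b)$ for its $t$-step transition probabilities.
Under $P$ the word $x_1\dotsb x_n$ is a uniformly random string, and
conditioning it to be joinable gives $\lambda_n$. Whatever the earlier
letters are, the $q$ choices of $x_{i+1}$ produce each value of the turn
$l_i$ once. Hence \emph{under $P$ the turns $l_1,l_2,\dotsc$ are
independent and uniform.}

\begin{lemma}\label{lem:mixing}
\textup{(a)} For all $t\geq0$ and $a,b\in\gen$, we have
$|p_t(a,b)-1/g|\leq q^{-t}$.

\textup{(b)} If an event $B$ depends only on $x_1,\dotsc,x_h$, where
$1\leq h<n$, then $\lambda_n(B)=(1+O(q^{h-n}))P(B)$.
\end{lemma}

\begin{proof}
Subtracting $1/g=(1-1/g)/q$ from $p_{t+1}(a,b)=(1-p_t(a,\bar b))/q$ gives
(a) by induction. Given $x_1,\dotsc,x_h$, the probability that
$x_1\dotsb x_n$ is joinable is $1-p_{n-h}(x_h,\bar x_1)$. This lies
within $q^{h-n}\leq1/3$ of $q/g\geq3/4$, and so does its average, the
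unconditional probability. Bayes' rule now gives (b).
\end{proof}

\subsection{Repeated subwords}
Let
\[
 Z_k=\sum_{v\in\PP_k}c(v)\bigl(c(v)-1\bigr)
\]
be the number of ordered pairs of distinct positions modulo $n$ that
carry the same pattern of length $k$. It is well known that long
repetitions in a random word are rare (see, for instance, \cite{thom}).
We need the usual first moment bound with its exact leading term.

\begin{lemma}\label{lem:repeats}
Uniformly for $1\leq k\leq n/4$, we have
$E_{\lambda_n}Z_k\leq(n^2+O(n))/M_k$.
\end{lemma}

\begin{proof}
Let $B_j$ be the event that $x_{j+1}\dotsb x_{j+k}$ equals
$x_1\dotsb x_k$ or its inverse. The measure $\lambda_n$ is invariant
under rotation, and in particular $\lambda_n(B_j)=\lambda_n(B_{n-j})$.
For $j\leq n/2$ the event $B_j$ depends only on the first
$\lfloor3n/4\rfloor$ letters. By Lemma~\ref{lem:mixing}(b), therefore,
\begin{equation}\label{eq:rotate}
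 E_{\lambda_n}Z_k=n\sum_{j=1}^{n-1}\lambda_n(B_j)
 \leq2n\bigl(1+O(q^{-n/4})\bigr)\sum_{1\leq j\leq n/2}P(B_j).
\end{equation}

Reveal the letters of the chain in order. The two subwords are equal only
if $x_{j+1}=x_1$ and each of the next $k-1$ letters takes a value
prescribed by the letters before it. Whether or not the subwords overlap,
this has probability at most $(1/g+q^{-j})\,q^{1-k}$.

If $j<k$, the subwords cannot be inverse to each other, since their
overlap $x_{j+1}\dotsb x_k$ would be its own inverse. If $j\geq k$, they
are inverse only if $x_{j+1}=\bar x_k$ and the next $k-1$ letters again
take prescribed values. This has probability at most
$(1/g+q^{-(j-k+1)})\,q^{1-k}$.

Each of the two geometric series sums to at most $1/2$, so
\[
 \sum_{1\leq j\leq n/2}P(B_j)\leq\Bigl(\frac ng+1\Bigr)q^{1-k}
 =\frac{n+g}{2M_k}.
\]
Substituting in \eqref{eq:rotate} completes the proof.
\end{proof}

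\section{Linearization of the Self-Intersection Count}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
A string that is not generic has $Z_K\geq1$. By Lemma~\ref{lem:repeats}
this happens with probability $O(n^2q^{-K})=O(n^{-2})$.

Now let $2\leq k\leq K+1$. The average of $c$ over $\PP_k$ is
\[
 m_k=\frac{n}{M_k}=\frac{2n}{gq}\,q^{2-k}.
\]
Put $D(v)=c(v)-m_k$, and substitute
$c(v)c(w)=m_kc(v)+m_kc(w)-m_k^2+D(v)D(w)$ in the definition of $Q_k$.
Since $A$ is symmetric with row sums $d$, we obtain
\begin{equation}\label{eq:expand}
 Q_k=m_k\Bigl(\sum_{v\in\PP_k}d(v)c(v)-\frac n2\,\delta_k\Bigr)+R_k,
 \qquad R_k=\frac12\sum_{v,w\in\PP_k}A(v,w)D(v)D(w),
\end{equation}
where $\delta_k$ is the average of $d$ over $\PP_k$.

\medskip\noindent\textbf{The remainder.}
From $2|D(v)D(w)|\leq D(v)^2+D(w)^2$ and $d\leq q^2$ we get
\[
 |R_k|\leq q^2\sum_{v\in\PP_k}D(v)^2
 =q^2\Bigl(n+Z_k-\frac{n^2}{M_k}\Bigr).
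\]
Hence $E_{\lambda_n}|R_k|=O(n)$, by Lemma~\ref{lem:repeats}.

\medskip\noindent\textbf{The linear part.}
Let $d_{i,k}$ be the value of $d$ at the pattern of
$x_{i-k+2}\dotsb x_{i+1}$, so that
$\sum_{v\in\PP_k}d(v)c(v)=\sum_{i=1}^nd_{i,k}$. The last turn of this
subword is $l_i$ and the first is $l_{i-k+2}$. Comparing
\eqref{eq:degree} with \eqref{eq:Y} gives the first of the identities
\begin{equation}\label{eq:series}
 \sum_{k\geq2}q^{2-k}d_{i,k}=Y_i,\qquad
 \sum_{k\geq2}q^{2-k}\delta_k=\mu .
\end{equation}
The second follows by taking expectations in \eqref{eq:Y} in the
independent model, because a uniformly random string of length $k$ has
independent uniform turns.

\medskip
If $\alpha$ is generic, then $N(\alpha)=\sum_{k=2}^{K+1}Q_k$ by
Proposition~\ref{prop:quadratic}. The terms with $k>K+1$ contribute
$O(q^{-K})$ to each series in \eqref{eq:series}. Summing
\eqref{eq:expand} therefore yields
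\[
 N(\alpha)=\frac{2n}{gq}\Bigl(\sum_{i=1}^nY_i-\frac n2\,\mu\Bigr)
 +\sum_{k=2}^{K+1}R_k+O(n^2q^{-K}).
\]
Since $K=O(\log n)$ and $n^2q^{-K}\leq1$, this is \eqref{eq:linear}.
\end{proof}

\section{Mean, Variance, and the Gaussian Limit}\label{sec:variance}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
We begin in the independent model. Read the turns before time $i$ as the
digits of a number in base $q$:
\[
 u_i=\sum_{j\geq1}q^{-j}l_{i-j},\qquad\text{so that}\qquad
 1-u_i=\sum_{j\geq1}q^{-j}r_{i-j}.
\]
Then $u_i$ is uniformly distributed on $[0,1]$, and
\[
 Y_i=l_ir_i+l_i(1-u_i)+r_iu_i .
\]
Because $El_i=Er_i$, the variable $u_i$ cancels from the conditional
expectation of $Y_i$ given the earlier turns. That expectation is
therefore a constant:
\begin{equation}\label{eq:martingale}
 E(Y_i\mid l_{i-1},l_{i-2},\dotsc)=\mu .
\end{equation}

\medskip\noindent\textbf{The constants.}
Let $f(u)=u(1-u)$. Multiplying $qu_{i+1}=l_i+u_i$ by
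$q(1-u_{i+1})=r_i+(1-u_i)$ gives
\begin{equation}\label{eq:identity}
 q^2f(u_{i+1})=Y_i+f(u_i).
\end{equation}
The two terms on the right are uncorrelated, by \eqref{eq:martingale}.
Each $f(u_i)$ has mean $1/6$ and variance $1/30-1/36=1/180$. Taking means
and variances in \eqref{eq:identity}, we find
\[
 \mu=\frac{q^2-1}{6},\qquad s^2=\frac{q^4-1}{180}.
\]

\medskip\noindent\textbf{The limit.}
The bounded sequence $(Y_i-\mu)$ is obtained by applying a fixed function
to the shifts of an i.i.d.\ sequence, so it is stationary and ergodic. By
\eqref{eq:martingale} it consists of martingale differences.
Lemma~\ref{lem:martingale} of the Appendix gives the asserted convergence
in the independent model.

Finally, apply Lemma~\ref{lem:mixing}(b) with $h=n-K$. Under $\lambda_n$,
the law of $(l_1,\dotsc,l_{h-1})$ is within $O(q^{-K})$ in total variation
of its law in the independent model. We can thus couple the two models so
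that these turns agree with probability tending to $1$. When they agree,
\eqref{eq:Y} shows that the two values of $Y_i$ differ by $O(q^{-i})$ for
$1\leq i<h$, and by $O(1)$ for $h\leq i\leq n$. The two sums
$\sum_{i=1}^nY_i$ then differ by $O(K)=o(\sqrt n)$, so the convergence
holds under $\lambda_n$ as well.
\end{proof}

\begin{remark}
The identity \eqref{eq:identity} also holds for the periodic sequence of
turns of a necklace. Summing it over a period turns \eqref{eq:linear}
into
\[
 N(\alpha)=\kappa n^2-\frac{2(q-1)}{q}\,n
 \sum_{i=1}^n\Bigl(u_i^2-u_i+\frac16\Bigr)+R,
 \qquad u_i\equiv qu_{i+1}\pmod 1 .
\]
To leading order, then, the fluctuation of $N$ is a multiple of the sum
of the second Bernoulli polynomial over a periodic orbit of
$u\mapsto qu \bmod 1$. Sums of this kind, along orbits of the doubling
map, are the subject of Kac's central limit theorem \cite{kac}.
\end{remark}

\appendix
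\section{Background: Bounded martingale differences}

The following is the bounded case of a standard theorem
\cite{billingsley}. For completeness we include McLeish's argument
\cite{mcleish}.

\begin{lemma}\label{lem:martingale}
Let $\xi_1,\xi_2,\dotsc$ be a bounded, stationary, ergodic sequence with
$E(\xi_j\mid\xi_1,\dotsc,\xi_{j-1})=0$ and $E\xi_j^2=s^2$. Then
$n^{-1/2}\sum_{j=1}^n\xi_j$ converges in distribution to
$\Normal(0,s^2)$.
\end{lemma}

\begin{proof}
Fix $t\in\mathbb R$, and put $y_j=t\xi_j/\sqrt n$ and
$\Pi_n=\prod_{j\leq n}(1+\mathrm iy_j)$. Successive conditioning gives
$E\Pi_n=1$, and $|\Pi_n|\leq\exp(\frac12\sum y_j^2)$ is bounded uniformly
in $n$. By the ergodic theorem, $\sum y_j^2\to t^2s^2$ almost surely.
Since $e^{\mathrm iy}=(1+\mathrm iy)\exp(-y^2/2+O(|y|^3))$ for small $y$,
the bounded random variables
$\exp(\mathrm i\sum y_j)-\Pi_ne^{-t^2s^2/2}$ tend to $0$ almost surely.
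Hence $E\exp(\mathrm i\sum y_j)\to e^{-t^2s^2/2}$, and L\'evy's
continuity theorem applies.
\end{proof}

\end{document}
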